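\documentclass[10pt]{article}
\usepackage[top=1in,bottom=1in,left=1.5in,right=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\per}{perm}
\DeclareMathOperator{\im}{Im}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the generalized Friedland-Tverberg\\
inequality and of its equality case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short self-contained proof of the Friedland-Tverberg
inequality for positive hyperbolic polynomials, due to Friedland and
Gurvits. The bound and its extremal polynomials come out of a single
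induction, which uses Rolle's theorem, continuity of zeros and the
arithmetic-geometric inequality. The new step concerns equality: the
arithmetic and geometric means of certain roots turn out to be linear
forms, and so they agree everywhere once they agree at one point.
The same lemmas give a direct proof of the asymptotic lower matching
conjecture at every density.
\\[\baselineskip]
2020 Mathematics Subject Classification: 05A20, 05C70, 15A15, 26C10
\end{abstract}

\section{Introduction}

This note simplifies the proof of the main theorem of Friedland and
Gurvits \cite[Theorem 3.1]{FG}. For an $n\times n$ matrix $A$, let
$\per_m A$ be the sum of the permanents of its $m\times m$
submatrices. If $A$ represents a bipartite graph, this number counts
the matchings with $m$ edges.

Let $J_n$ be the matrix with all entries $1/n$. Egorychev \cite{Ego}
and Falikman \cite{Fal} proved van der Waerden's conjecture that $J_n$
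minimizes the permanent among doubly stochastic matrices. Friedland
\cite{Fri} proved Tverberg's conjecture \cite{Tve} that it also
minimizes $\per_m$, uniquely so if $m\ge2$. Gurvits \cite{Gur1} then
derived the van der Waerden bound, together with Schrijver's bound for
regular bipartite graphs \cite{Sch}, from an inequality for positive
hyperbolic polynomials of degree $n$ in $n$ variables. The theorem of
\cite{FG} extends this inequality to degree $m\le n$, and describes
the case of equality when the degrees in the separate variables are
unrestricted.

The inequality for $m=n$ has several short proofs, all of which follow
Gurvits in eliminating one variable at a time
\cite{Gur2,LS,CS,Lav}. Equality has been the harder part, and for it
\cite{FG} refers to \cite{Gur1}. In \cite{Gur2} it takes a separate
section, which relies on G\aa rding's theorem that hyperbolicity cones
are convex. The uniqueness proof of Laurent and Schrijver \cite{LS} is
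specific to matrices. Gurvits and Leake \cite{GL2} have recently
treated the larger class of strongly log-concave polynomials. Their
proof is inductive, uses convex optimization, and shows that the
derivatives of a doubly stochastic minimizer are again doubly
stochastic.

Our contribution is to settle equality in a few lines inside the
induction that proves the bound. Let $P(t,y)$ be extremal, and
consider the zeros of $\partial P/\partial t$ as a polynomial in $t$,
with their signs reversed. Their arithmetic mean is linear in $y$
because $P$ is homogeneous. Their geometric mean is linear in $y$ by
the induction hypothesis. The two means agree at one positive $y$, so
they agree identically, and all the zeros coincide. This requires no
convexity theorem, no doubly stochastic scaling, and no theorem on
existence or uniqueness of the point where the capacity is attained.
We have not found this argument in the literature. For the inequality
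itself we claim no new idea: we keep Gurvits's elimination and the
reduction to $m=n$ from \cite{FG}, and only trim the preliminaries.

The note is arranged as follows. In \S2 we prove the two lemmas that
we need. In \S3 we prove the theorem and deduce the matrix inequality.
In \S4, on which the main proof does not depend, we return to
matchings in regular bipartite graphs.

\section{Positive hyperbolic polynomials}

\textbf{Definitions and notation}

\begin{enumerate}
\item Inequalities between vectors are coordinatewise. We write
$e_1,\dots,e_n$ for the standard basis, $\1=(1,\dots,1)$ and
$\sigma(x)=(x_1+\dots+x_n)/n$.

\item A real homogeneous polynomial $p$ on $\R^n$ of degree $m\ge0$ is
\emph{positive hyperbolic} if, for every $u>0$, we have $p(u)>0$ and
$t\mapsto p(x+tu)$ has only real zeros for all $x\in\R^n$. The leading
term of this polynomial in $t$ is $p(u)t^m$.

\item We write $\deg_i p$ for the degree of $p$ in $x_i$, and
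$p_u=\sum_i u_i\,\partial p/\partial x_i$.

\item The sum of the coefficients of the squarefree monomials of $p$,
and the \emph{capacity} of $p$, are
\[
S(p)=\sum_{i_1<\dots<i_m}
\frac{\partial^m p}{\partial x_{i_1}\cdots\partial x_{i_m}}(0),
\qquad
\Cp p=\inf_{x>0}\frac{p(x)}{(x_1\cdots x_n)^{m/n}}.
\]

\item Put $g(d)=\bigl(\frac{d-1}{d}\bigr)^{d-1}$, with $0^0=1$. This
sequence decreases, and the product $g(1)\cdots g(N)$ telescopes to
$N!/N^N$.
\end{enumerate}

The definition shows that products of positive hyperbolic polynomials
are positive hyperbolic. So is $p(Ax)$, if $p$ is positive hyperbolic
and $A$ is a nonnegative matrix with no zero row. The next lemma is
classical \cite{Gar}. Its proof is the Gauss-Lucas argument, followed
by a limit as in \cite{CS}.

\begin{lemma}\label{closure}
Let $p$ be positive hyperbolic on $\R^n$ of degree $m\ge1$.
\begin{enumerate}
\item If $u>0$, then $p_u$ is positive hyperbolic. The coefficients of
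$p$ are nonnegative.
\item Let $q(y)=p_u(By)$, where $u\ge0$ and $B$ is a nonnegative
matrix with $n$ rows. If $q(y)>0$ for all $y>0$, then $q$ is positive
hyperbolic.
\item If $y\in\R^{n-1}$ and $y>0$, then $t\mapsto p(t,y)$ has only
real zeros.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If $z\in\C^n$, $p(z)\ne0$, and $t_1,\dots,t_m$ are the zeros of
$t\mapsto p(z+tu)$, then
\[
p_u(z)=-p(z)\,(1/t_1+\dots+1/t_m).
\]
For real $z>0$ the $t_k$ are negative, so $p_u(z)>0$. By definition,
$p$ has no zero with positive imaginary part in every coordinate. So
for $\im z>0$ we have $\im t_k<0$ for all $k$, and $p_u(z)\ne0$. Thus,
for real $x$ and $v>0$, the real polynomial $p_u(x+tv)$ has no zero
with $\im t>0$, and hence no nonreal zero.

By iteration, differentiating $p$ along any $m$ positive vectors gives
a positive constant. Letting these vectors tend to basis vectors shows
that the coefficients are nonnegative.

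2. Fix a real $x$ and $y>0$, and approximate $u,B$ by $u',B'$ with
positive entries. By part 1, $t\mapsto p_{u'}(B'x+tB'y)$ has degree
$m-1$ and real zeros. Its limit $q(x+ty)$ also has degree $m-1$, since
$q(y)>0$. By continuity, the zeros of the limit are real.

3. If $t$ is not real, neither is $s=1/(t-1)$, and so
$p(t,y)=s^{-m}p(e_1+s(1,y))\ne0$.
\end{proof}

The second lemma is due to Gurvits \cite{Gur1}.

\begin{lemma}\label{onevar}
Let $f$ be a polynomial of degree at most $d$, where $d\ge1$, with
nonnegative coefficients and only real zeros. Suppose that $\kappa>0$
and $f(t)\ge\kappa t$ for all $t>0$. Then $f'(0)\ge g(d)\kappa$. If
$d\ge2$ and equality holds, then $f(t)=c(t+\lambda)^d$ with
$c,\lambda>0$.
\end{lemma}

\begin{proof}
If $d=1$ or $f(0)=0$, let $t\to\infty$ or $t\to0$ respectively to get
$f'(0)\ge\kappa$. This suffices, as $g(1)=1$ and $g(d)<1$ for $d\ge2$.
Otherwise $f(t)=f(0)\prod_{k=1}^d(1+a_kt)$ with all $a_k\ge0$. Their
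mean $a$ is positive, and $f'(0)=daf(0)$. For $t>0$,
\begin{equation}\label{amgm}
f(t)\le f(0)(1+at)^d,
\end{equation}
with equality only if all $a_k$ equal $a$. At $t=1/((d-1)a)$, the
inequality $\kappa t\le f(0)(1+at)^d$ reads $g(d)\kappa\le f'(0)$.
\end{proof}

\section{The Friedland-Tverberg inequality}

\begin{theo}[Friedland and Gurvits]\label{main}
Let $p$ be positive hyperbolic on $\R^n$ of degree $m\in[1,n]$, with
$\deg_i p\le r_i$ for integers $r_i\in[1,m]$. Let
$r_1^*\le\dots\le r_n^*$ be these integers in increasing order, and
let $k$ be the least index with $r_k^*>m-k$. Then
\begin{equation}\label{FT}
S(p)\ge\frac{n^{n-m}}{(n-m)!}\,\frac{(n-k+1)!}{(n-k+1)^{n-k+1}}
\prod_{j=1}^{k-1}g(r_j^*+n-m)\;\Cp p.
\end{equation}
Suppose that $\Cp p>0$ and that all $r_i$ equal $m$. If $m<n$,
equality holds exactly when $p=C\sigma^m$ with $C>0$. If $m=n$, it
holds exactly when $p=(a\cdot x)^n$ with $a>0$.
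\end{theo}

\begin{rem}
The equality clause corrects the printed one in two places. First,
\cite{FG} asks that $r_i=m$ for $i\le m$. We read this as $i\le n$,
since $\sigma^m$ has degree $m$ in every variable. Second, \cite{FG}
lists only $C\sigma^n$ when $m=n$. In that case the substitution
$x_i\mapsto a_ix_i$ multiplies both sides of \eqref{FT} by
$a_1\cdots a_n$, so every $(a\cdot x)^n$ with $a>0$ is extremal, as in
\cite{Gur2}. Among these, the normalization $\Cp p=p(\1)$ leaves
exactly the polynomials $C\sigma^n$.
\end{rem}

We deduce the theorem from its case $m=n$, which is due to Gurvits
\cite{Gur1,Gur2}.

\begin{theo}\label{square}
Let $P$ be positive hyperbolic on $\R^n$ of degree $n$, with
$\deg_jP\le d_j$ for integers $d_j\ge1$. Suppose that $K>0$ and
$P(x)\ge Kx_1\cdots x_n$ for all $x>0$. Then
\begin{equation}\label{sq}
S(P)\ge K\prod_{j=1}^n g\bigl(\min(d_j,n-j+1)\bigr).
\end{equation}
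If $S(P)=K\,n!/n^n$, then $P=(a\cdot x)^n$ for some $a>0$.
\end{theo}

\begin{proof}
We prove both claims by induction on $n$, the case $n=1$ being clear.
Let $n\ge2$, write $y=(x_2,\dots,x_n)$, and put
\[
f_y(t)=P(t,y),\qquad q(y)=f_y'(0),\qquad d=\min(d_1,n).
\]
For $y>0$, parts 1 and 3 of Lemma \ref{closure} allow us to apply
Lemma \ref{onevar} to $f_y$. This gives
\begin{equation}\label{step}
q(y)\ge g(d)K\,x_2\cdots x_n.
\end{equation}
In particular $q(y)>0$, so $q$ is positive hyperbolic of degree $n-1$
by part 2 of Lemma \ref{closure}. Its degree in $x_j$ is at most
$d_j$, and $S(q)=S(P)$. The induction hypothesis now gives \eqref{sq}.

Suppose that $S(P)=K\,n!/n^n$, and take all $d_j=n$. Then
$S(q)=g(n)K\,(n-1)!/(n-1)^{n-1}$, so by induction
$q=(b\cdot y)^{n-1}$ with $b=(b_2,\dots,b_n)>0$. Computing $S(q)$ from
this formula gives $g(n)K=(n-1)^{n-1}b_2\cdots b_n$. Hence
\eqref{step} is an equality at $y^*=(1/b_2,\dots,1/b_n)$, and Lemma
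\ref{onevar} yields
\[
f_{y^*}(t)=c(t+\lambda)^n,\qquad c,\lambda>0.
\]
If $n=2$, we are done by homogeneity. Let $n\ge3$. Since $P$ is
homogeneous,
\[
f_y(t)=ct^n+ncL(y)t^{n-1}+\dots+(b\cdot y)^{n-1}t+P(0,y)
\]
with $L$ a linear form. For $y>0$, Rolle's theorem and the
nonnegativity of the coefficients give
\[
f_y'(t)=nc\,(t+\mu_1)\cdots(t+\mu_{n-1}),\qquad \mu_i=\mu_i(y)\ge0.
\]
Comparing coefficients, we see that the $\mu_i$ have arithmetic mean
$L(y)$ and geometric mean $\ell(y)=(nc)^{-1/(n-1)}\,b\cdot y$.

The linear form $L-\ell$ is therefore nonnegative on the open positive
orthant. It vanishes at $y^*$, where all $\mu_i$ equal $\lambda$, so
it is identically zero. Thus for every $y>0$ the two means agree, all
$\mu_i$ equal $\ell(y)$, and
\[
f_y(t)=c(t+\ell(y))^n+\beta(y)
\]
for some real $\beta(y)$. A nonzero number has a nonreal $n$th root
when $n\ge3$, whereas $f_y$ has only real zeros. Hence $\beta(y)=0$
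and $P=c(x_1+\ell(y))^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $S(p)\ge0$, we may assume that $K=\Cp p>0$. Relabel the
variables so that $r_j=r_j^*$, and put $P=p\,\sigma^{n-m}$. This
polynomial is positive hyperbolic of degree $n$. As
$\sigma(x)\ge(x_1\cdots x_n)^{1/n}$ for $x>0$, we have
\[
P(x)\ge Kx_1\cdots x_n,\qquad \deg_jP\le d_j:=r_j+n-m,\qquad
S(P)=\frac{(n-m)!}{n^{n-m}}S(p).
\]
By the choice of $k$, the minimum in \eqref{sq} is $d_j$ for $j<k$ and
$n-j+1$ for $j\ge k$. So \eqref{sq} is \eqref{FT}.

If all $r_i$ equal $m$, then $k=1$, and equality in \eqref{FT} means
that $S(P)=K\,n!/n^n$. It implies $P=(a\cdot x)^n$ with $a>0$. When
$m<n$, the form $\sigma$ divides $P$, so $a$ is a multiple of $\1$ and
$p=C\sigma^m$. Conversely, $\sigma^m$ has $S=n!/((n-m)!\,n^m)$ and
capacity $1$, while $(a\cdot x)^n$ has $S=n!\prod a_i$ and capacity
$n^n\prod a_i$. Both give equality.
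\end{proof}

To pass to matrices, let $E_m$ be the $m$th elementary symmetric
polynomial in $n$ variables. It is positive hyperbolic by Lemma
\ref{closure}, because $E_n=x_1\cdots x_n$ is and
$(E_m)_{\1}=(n-m+1)E_{m-1}$. For doubly stochastic $A$, put
$p_{m,A}(x)=E_m(Ax)$. This polynomial is positive hyperbolic, and
$S(p_{m,A})=\per_mA$. The arithmetic-geometric inequality, applied
first to the monomials of $E_m$ and then to each $(Ax)_i$, gives
\begin{equation}\label{capA}
p_{m,A}(x)\ge\binom nm\prod_i(Ax)_i^{m/n}
\ge\binom nm(x_1\cdots x_n)^{m/n},\qquad x>0.
\end{equation}

\begin{corol}[Friedland]
If $A$ is doubly stochastic and $2\le m\le n$, then
$\per_mA\ge\binom nm^2m!/n^m$, with equality exactly when $A=J_n$.
\end{corol}

\begin{proof}
The bound follows from \eqref{capA} and Theorem \ref{main} with all
$r_i=m$, and $J_n$ attains it. In case of equality,
$p_{m,A}=(a\cdot x)^m$ with $a>0$. Let $\sigma(v)=0$ and $y=Av$, so
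that $E_1(y)=0$. Evaluating at $\1+tv$ gives
\[
(a\cdot\1+t\,a\cdot v)^m=\sum_{j=0}^m\binom{n-j}{m-j}E_j(y)\,t^j.
\]
The coefficient of $t$ shows that $a\cdot v=0$, and that of $t^2$ then
shows that $E_2(y)=0$. Hence $\sum y_i^2=E_1(y)^2-2E_2(y)=0$. So $A$
annihilates the hyperplane $\sigma=0$ and fixes $\1$, which means that
$A=J_n$.
\end{proof}

\section{The asymptotic lower matching conjecture}

Let $\phi_G(m)$ be the number of matchings with $m$ edges in an
$r$-regular bipartite multigraph $G$ on $2n$ vertices, where $r\ge2$.
The conjecture asserts that, as $n\to\infty$ and
$m/n\to\rho\in(0,1]$,
\begin{equation}\label{almc}
\liminf\frac{\log\phi_G(m)}{n}\ge
\rho\log\frac r\rho-2(1-\rho)\log(1-\rho)
+(r-\rho)\log\Bigl(1-\frac\rho r\Bigr).
\end{equation}
The cases $\rho=r/(r+s)$, $s=0,1,\dots$, are the main application in
\cite{FG}. Gurvits \cite{Gur3} proved all cases, and Csikv\'ari
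\cite{Csi} obtained a bound for finite graphs. The next theorem is an
instance of the general result of Gurvits and Leake \cite{GL1}, whose
proof uses polarization and symbols of linear operators; see also
\cite{AO}. Here it follows directly from Lemma \ref{closure} and
\eqref{amgm}.

\begin{theo}\label{frac}
Let $p$ be positive hyperbolic on $\R^n$ of degree $m\in[1,n)$, with
$\deg_ip\le r$ for all $i$. Put $\alpha=m/n$ and
$\gamma=(1-\alpha/r)^{r-\alpha}(1-\alpha)^{\alpha-1}$. Then
$S(p)\ge\gamma^n\Cp p$.
\end{theo}

\begin{proof}
Let $f$ have degree at most $r$, nonnegative coefficients and only
real zeros, and suppose that $f(t)\ge\kappa t^\alpha$ for $t>0$, with
$\kappa>0$. Since $0<\alpha<1$, we have $f(0)>0$, and \eqref{amgm}
holds with $d=r$ and $a=f'(0)/(rf(0))>0$. Taking
$at=\alpha/(r-\alpha)$ gives
$f(0)(ra/\alpha)^\alpha\ge\kappa(1-\alpha/r)^{r-\alpha}$. By the
weighted arithmetic-geometric inequality, for $w>0$,
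\begin{equation}\label{fracstep}
f(0)+wf'(0)=f(0)(1+wra)
\ge f(0)\,\frac{(wra/\alpha)^\alpha}{(1-\alpha)^{1-\alpha}}
\ge\gamma\kappa w^\alpha.
\end{equation}

We may assume that $K=\Cp p>0$. Put $P_0(x,w)=p(x)$ and
\[
P_j(x_{j+1},\dots,x_n,w)=
\Bigl(P_{j-1}+w\frac{\partial P_{j-1}}{\partial x_j}\Bigr)\Big|_{x_j=0}.
\]
We claim that $P_j$ is positive hyperbolic, and is at least
$\gamma^jK(w^jx_{j+1}\cdots x_n)^\alpha$ at positive points. Given the
claim for $j-1$, the bound follows from \eqref{fracstep} and parts 1
and 3 of Lemma \ref{closure}. Hyperbolicity then follows from part 2.
Indeed, with a new variable $w'$, we obtain $P_j$ from $w'P_{j-1}$ by
applying $\partial/\partial x_j+\partial/\partial w'$ and substituting
$x_j=0$, $w'=w$. Finally, $P_n=S(p)w^m$, and we take $w=1$.
\end{proof}

\begin{corol}
Let $A$ be an $n\times n$ doubly stochastic matrix with at most $r$
nonzero entries in each column. For $1\le m\le n$ and $\alpha=m/n$,
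\[
\per_mA\ge\binom nm(1-\alpha/r)^{rn-m}(1-\alpha)^{m-n}.
\]
Consequently \eqref{almc} holds for all $\rho\in(0,1]$.
\end{corol}

\begin{proof}
We have $\deg_ip_{m,A}\le r$. Combine \eqref{capA} with Theorem
\ref{frac} if $m<n$, and with \eqref{sq} and the monotonicity of $g$
if $m=n$. If $rA$ represents $G$, then $\phi_G(m)=r^m\per_mA$, and
Stirling's formula gives \eqref{almc}.
\end{proof}

\begin{rem}
The variant \cite[Theorem 5.2]{FG} of \eqref{FT} is proved there by
averaging over random regular graphs. One explicit multiplier
suffices. In the proof of Theorem \ref{main}, replace $\sigma^{n-m}$
by the elementary symmetric polynomial $h$ of degree $n-m$ in $s$
copies of $x_1,\dots,x_n$. Then $\deg_ih\le s$, every squarefree
monomial of degree $n-m$ has coefficient $s^{n-m}$, and
$\Cp h=\binom{sn}{n-m}$. So \eqref{sq} gives that variant in the form
\[
S(p)\ge s^{m-n}\binom{sn}{n-m}
\prod_{j=1}^ng\bigl(\min(r_j^*+s,n-j+1)\bigr)\,\Cp p.
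\]
\end{rem}

\end{document}
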